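\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\sha}{{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}}
\newcommand{\Ram}{\operatorname{Ram}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Zt}{{\bf Z}/2{\bf Z}}
\renewcommand{\thesection}{\S\,\arabic{section}.}
\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
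\end{center}

\centerline{\bf Embeddings of maximal tori in classical groups and}
\smallskip
\centerline{\bf the exact extent of the Hasse principle}
\bigskip\bigskip

\centerline{\bf Introduction}
\bigskip

Let $K$ be a global field. The maximal tori of a classical group over $K$ are described by embeddings of \'etale algebras with involution $(E,\sigma)$ in a central simple algebra with involution $(A,\tau)$. Prasad and Rapinchuk [PR 10] found that such embeddings can exist at every place without existing over $K$. Lee [Lee 14] proved that, once an orientation is fixed, the Brauer--Manin obstruction accounts for this. In characteristic $\neq 2$, Bayer-Fluckiger, Lee and Parimala ([BLP 18], Theorem 5.5.1) made the obstruction explicit, as a homomorphism $f:\sha\to\Zt$ computed from local embeddings. They later described the finite group $\sha$ by means of a graph [BLP 21].

These results treat one pair of algebras at a time. Some $(A,\tau)$ are known to satisfy the Hasse principle for all $(E,\sigma)$: among them are the symplectic ones [PR 10], those which are definite at a real place (see [BLP 18], Corollary 9.2.4), and the quasi-split ones (Gille and Lee [GL 23]).

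\medskip
The main result of this paper is the complete list of the orthogonal and unitary involutions which satisfy the Hasse principle for oriented embeddings, over every global field (Theorems \ref{orth} and \ref{unit}). For instance, if $K$ has no real place, a quadratic form of dimension $\ge 7$ satisfies the principle if and only if its special orthogonal group is quasi-split. This converse to the theorem of Gille and Lee does not extend to all classical groups. Reciprocity laws force the principle to hold for the hermitian form $\langle 1,1,1,-1\rangle$, and for the skew-hermitian form $\langle i,\dots,i\rangle$ of any odd rank over the rational Hamilton quaternions. It fails for $\langle 1,1,1,-3\rangle$ over ${\bf Q}(i)$.

\medskip
The list rests on a stronger form of the theorem of [BLP 18]. Theorem \ref{crit} and Corollary \ref{unor} decide the existence of an embedding from the ramification of one Brauer class. They include characteristic 2, and the corollary assumes neither local embeddings nor a choice of orientation. The last point matters: Example \ref{exor} shows that a global embedding can exist although $f\ne0$, so that in [BLP 18], Theorem 5.5.1, the global embedding must be taken to be oriented. In 3.3 we give formulas for $f$ which involve no local embeddings. We also find the largest possible order of $\sha$ in each degree $n$ (Corollary \ref{order}); it is at most $2^{\sqrt n-1}$. The Hasse principle for unoriented embeddings is discussed in 6.2, where one case of its classification is left open.

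\medskip
In characteristic $\ne2$ and for a fixed orientation, Theorem \ref{crit} reformulates results of [BLP 18] and [BLP 21], and its proof borrows their device of modifying local data along the edges of a graph. In the orthogonal case, the Brauer class goes back to Bartels [Ba 75]. Numbered references to [BLP 18] are to the 2014 preprint.

\section{Definitions, notation and basic facts}

Throughout, $K$ is a global field of any characteristic, $\Gamma={\rm Gal}(K_s/K)$, and $\Gamma_v$ is a decomposition group at the place $v$. A {\it character} is a continuous homomorphism $x:\Gamma\to\{\pm1\}$. We write $x_v$ for its restriction to $\Gamma_v$, and $Q_x$ for the corresponding quadratic \'etale algebra, with its canonical involution. In characteristic $\ne 2$, characters are identified with square classes.

For a Brauer class $c$ killed by 2, the set $\Ram(c)$ of places where $c$ is non-trivial has even cardinality. For such a class over $K_v$, its invariant is written $[c]\in\Zt$. We denote by $B(x)$ the set of places where $-1$ is not a norm from $Q_x$. It is empty in characteristic 2, and is the ramification set of $(x,-1)=(x,x)$ otherwise.

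\subsection{Embeddings of algebras with involution}

We consider three cases. In each of them $F=E^\sigma$, and $E$ is a quadratic \'etale $F$-algebra.

\smallskip
{\it Unitary case.} Here $L=Q_\delta$ is a field, $A$ is a central simple $L$-algebra of degree $n$, and $\tau$ is a unitary involution relative to $L/K$. The algebra $E$ is \'etale of rank $n$ over $L$, and $\sigma|L=\tau|L$. Ranks are taken over $L$. An embedding is an injective $L$-homomorphism $\iota:E\to A$ with $\tau\iota=\iota\sigma$.

\smallskip
{\it Even orthogonal case.} Here $A$ has even degree $n\ge4$ over $K$, the involution $\tau$ is orthogonal, and $E$ has rank $n$. Embeddings are defined as above, over $K$. In characteristic 2, $\tau$ stands for a quadratic pair $(\tau,\mathfrak f)$ ([KMRT 98], \S5). An embedding must then also satisfy $\mathfrak f(x)={\rm Trd}(\iota(\ell)x)$ for all symmetric $x$, where $\ell\in E$ and $\ell+\sigma(\ell)=1$. The center of the Clifford algebra $C(A,\tau)$ is denoted by $Q_\delta$.

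\smallskip
{\it Odd orthogonal case.} Here $(A,\tau)$ stands for a non-degenerate (in characteristic 2, semi-regular) quadratic form $q$ of odd dimension $n\ge3$, and $E$ has rank $n-1$. The algebra used in [BLP 18] is $E\times K$. An embedding is a decomposition $q=q'\perp q''$ with $\dim q''=1$, together with an embedding of $(E,\sigma)$ in the algebra with involution, or quadratic pair, adjoint to $q'$. We put $\delta=1$ and $C(A,\tau)=C_0(q)$.

\smallskip
We say that $E$ {\it splits} $A$ if all its field factors do. The symplectic case is recalled at the end of 3.2.

\subsection{Local invariants}

In the orthogonal cases, set
$$R=\Ram(A),\quad R_0=\{v\in R\mid\delta_v=1\},\quad\Sigma=\{v\notin R\mid \delta_v=1\}.$$
A real place of $R$ lies in $R_0$ if and only if $4\mid n$. For $v\notin R$, the involution $\tau$ is adjoint to a quadratic form over $K_v$; let $s_v$ be the dimension of its anisotropic part. If $n$ is even, then $s_v\equiv0$ or $2\pmod 4$ according as $\delta_v=1$ or not. Put
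$$Z=\{v\in\Sigma\mid s_v\equiv3,4\text{ or }5\pmod 8\}.$$
These are the places of $\Sigma$ at which the simple components of $C(A,\tau)\otimes K_v$ are non-split.

In the unitary case, set $\Sigma=\{v\mid\delta_v\ne1\}$. For $v\in\Sigma$, the involution $\tau$ is adjoint to a hermitian form over $L\otimes K_v$; let $s_v$ be the dimension of its anisotropic part. If $n$ is even, put $Z=\{v\in\Sigma\mid s_v\equiv2\pmod4\}$. These are the places of $\Sigma$ at which the discriminant algebra $D(A,\tau)$ is non-split.

In all cases we put $B=B(\delta)$. We have $s_v\le1$ for almost all $v\in\Sigma$. At a real place, $s_v$ is the absolute value of the signature.

\subsection{Half-systems and orientations}

The $\Gamma$-set $Y(E)={\rm Hom}_K(E,K_s)$ is a union of {\it pairs} $\{y,\sigma y\}$. A {\it half-system} of $E$ is a subset containing one element of each pair. Let $V(E)$ be the set of places $v$ such that $\Gamma_v$ stabilizes no half-system. Equivalently, some place of $F$ above $v$ does not split in $E$. We say that $E$ is {\it split at} $v$ if $v\notin V(E)$.

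Two algebras with involution $E'$ and $E''$ are {\it disjoint} if $V(E')\cap V(E'')=\emptyset$. This property survives finite separable extensions of $K$. By Chebotarev's theorem, it implies that
\begin{equation}\label{cheb}
\text{every $\gamma\in\Gamma$ stabilizes a half-system of $E'$ or one of $E''$.}
\end{equation}

Two half-systems are in the same {\it class} if they differ at an even number of pairs. The group $\Gamma$ permutes the two classes through a character $\delta(E)$, the discriminant of $E$. It is multiplicative in $E$, and is trivial at the places where $E$ is split. Suppose that $E$ is a field. Then the stabilizer of a pair is the absolute Galois group of $F$, and it is generated by the elements which {\it flip} the pair. If $\psi$ is the character of $E/F$, then $\delta(E)=\cores_{F/K}\psi$.

An algebra $N\otimes Q_x$ always carries the involution of its second factor. We have
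$$\delta(N\otimes Q_x)=x^{[N:K]},\qquad V(Q_y\otimes Q_x)=\{v\mid x_v\ne1,y_v\}.$$

In the even orthogonal case, an {\it orientation} is an isomorphism $\nu:Q_{\delta(E)}\to Q_\delta$. Given an embedding, the weights of a half-spin representation are the $\frac12\sum_{y\in\Phi}y$, where $\Phi$ runs over one class of half-systems. The embedding therefore defines an orientation, and it is called {\it oriented} if this orientation is $\nu$. In the other cases there is by convention one orientation, and all embeddings are oriented.

\begin{definition}
The {\it Hasse principle holds for} $(A,\tau)$ if, for every $(E,\sigma)$ and every orientation, the existence of oriented embeddings over all the $K_v$ implies the existence of one over $K$.
\end{definition}

\subsection{Characters with restricted ramification}

\begin{lemma}\label{char}
Let $S$ be a finite set of places containing the infinite ones, and let $a_v$ be a character of $\Gamma_v$ for each $v\in S$.

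{\rm(i)} Let $\chi\ne1$ be a character. There is a character with restrictions $a_v$ which is unramified at all $v\notin S$ with $\chi_v=1$.

{\rm(ii)} Let $N/K$ be a separable multiquadratic extension. If ${\rm char}\,K\ne2$, assume that $\sum_{v\in S}[(a_v,x)]=0$ for all $x\in K^\times\cap N^{\times2}$. There is a character with restrictions $a_v$ which is unramified at all $v\notin S$ that are not totally split in $N$.
\end{lemma}

\begin{proof}
Let $S'$ be the set of places where the character has to be unramified. The compact group $\prod_{S}K_v^\times/K_v^{\times2}\times\prod_{S'}O_v^\times/O_v^{\times2}$ maps continuously to the id\`ele class group modulo squares, which is compact of exponent 2. By class field theory, it suffices to show that $\prod_S a_v$ is trivial on the kernel of this map. An element of the kernel is represented by some $x\in K^\times$ which is a square at all places outside $S\cup S'$. In characteristic 2 such an $x$ is a square, because $K_v/K$ is separable. Otherwise, Chebotarev's theorem shows that $x$ is a square in case (i), and a square in $N$ in case (ii).
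\end{proof}

\section{The Tate--Shafarevich group}

\subsection{Components}

Write $E$ as the product of $\sigma$-stable fields $E_i$, with fixed fields $F_i$, and of a {\it split part}, whose factors are exchanged by $\sigma$. Join $i$ and $j$ by an edge if $E_i$ and $E_j$ are not disjoint. A {\it component} of $E$ is the product of the $E_i$ over a connected component of this graph. If $E$ has $k\ge1$ components, then the group $\sha$ of [BLP 18], with the split part discarded as in [BLP 18], 9.1, is the quotient of $(\Zt)^k$ by the diagonal [BLP 21].

Let $\Pi$ be a Sylow 2-subgroup of the image of $\Gamma$ in the permutation group of $Y(E)$. We write $r_{(2)}$ for the largest power of 2 dividing an integer $r$.

\begin{lemma}\label{sylow}
Each $Y(E_i)$ contains a $\sigma$-stable $\Pi$-orbit of length $[E_i:K]_{(2)}$.
\end{lemma}

\begin{proof}
Choose a pair such that $\Pi$ contains a Sylow 2-subgroup of its stabilizer. This subgroup contains an element flipping the pair, and it has index $[F_i:K]_{(2)}$ in $\Pi$.
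\end{proof}

In the orthogonal cases, call a component {\it principal} if it has non-trivial discriminant or a factor of degree $\equiv2\pmod4$.

\begin{lemma}\label{principal}
At most one component is principal.
\end{lemma}

\begin{proof}
A principal component gives a non-trivial character $\chi$ of $\Pi$ such that no $\gamma$ with $\chi(\gamma)=-1$ stabilizes a half-system of the component: take the discriminant, or the action on an orbit of length 2 given by Lemma \ref{sylow}. Two non-trivial characters take the value $-1$ on a common element, so we conclude by (\ref{cheb}).
\end{proof}

\subsection{The order of the group}

\begin{theorem}\label{kraft}
Let $n_1,\dots,n_k$ be positive integers, and set $u_i=(n_i)_{(2)}$. There exist pairwise disjoint fields with involution $E_1,\dots,E_k$ of ranks $n_1,\dots,n_k$ if and only if
$$\textstyle\sum 1/u_i<1\ \text{ (orthogonal cases)},\qquad \sum1/u_i\le1\ \text{ (unitary case).}$$
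\end{theorem}

\begin{proof}
Let $y_i$ be a point of the orbit given by Lemma \ref{sylow}. The elements of $\Pi$ sending $y_i$ to $\sigma y_i$ form a set of density $1/[E_i:K]_{(2)}$. These sets are pairwise disjoint by (\ref{cheb}), and none contains the identity. In the unitary case they lie in the half of $\Pi$ where $\delta=-1$, and $[E_i:K]=2n_i$. This gives the inequalities.

For the converse we need arbitrarily large multiquadratic extensions $N/K$ with cyclic decomposition groups, containing $L$ in the unitary case. Given one such $N$, Lemma \ref{char} (ii) provides a character $a$ which is trivial at the infinite places and at those ramified in $N$, non-trivial at some totally split place, and ramified only at totally split places. Then $N\otimes Q_a$ is a larger one.

Identify ${\rm Gal}(N/K)$ with $(\Zt)^l$, with $l$ large. By Kraft's theorem on prefix codes, there are pairwise disjoint cosets $g_i+H_i$ in this group with the following properties. In the orthogonal cases, $H_i$ has index $u_i$, and the cosets miss a point, which after a translation is $0$. In the unitary case, $H_i$ has index $2u_i$, and the cosets lie in $\{\delta=-1\}$. Give $N^{H_i}$ the involution $g_i$. A place $v$ lies in $V(N^{H_i})$ exactly when the generator of its decomposition group lies in $g_i+H_i$, so these fields are pairwise disjoint. It remains to tensor them with separable extensions of odd degrees $n_i/u_i$.
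\end{proof}

\begin{corollary}\label{order}
Let $k\ge2$, and let $p$ be the power of $2$ with $p\le k<2p$. In degree $n$, there is an algebra $(E,\sigma)$ with $|\sha|=2^{k-1}$ if and only if

{\rm(i)} $n\ge3pk-2p^2+p$, in the orthogonal cases;

{\rm(ii)} $n$ is even and $n\ge3pk-2p^2$, in the unitary case.

\noindent In particular, we always have $|\sha|\le2^{\sqrt n-1}$.
\end{corollary}

\begin{proof}
Choose a factor in each of the $k$ components, and let $u_i$ be as above. We have $u_i=3p-2p^2/u_i+r_i$, where $r_i=(u_i-p)(u_i-2p)/u_i\ge0$. Hence $\sum u_i\ge3pk-2p^2\ge k^2$. In the orthogonal cases the first inequality is strict. The excess is then at least $p$, since either all the $u_i$ are multiples of $p$, or some $r_i$ is at least $3p/2$. In the unitary case no $u_i$ equals 1, whichever factors were chosen. So all the $E_i$ have even rank, and $n$ is even.

The bound (ii) is attained by taking $2p-k$ of the $n_i$ equal to $p$ and the others equal to $2p$. Replacing one $p$ by $2p$ gives (i). Larger degrees are obtained by adding a split part.
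\end{proof}

\section{The Brauer--Manin map}

\subsection{The class $c$}

Assume that $E$ splits $A$, and fix an orientation $\nu$. We first construct an involution $\theta$ for which an embedding exists (compare [PR 10], Proposition 3.1).

In the unitary and even orthogonal cases we may regard $E$ as a subalgebra of $A$. By the Skolem--Noether theorem for maximal \'etale subalgebras, the elements $s\in A$ with $s\tau(e)=\sigma(e)s$ for all $e\in E$ form a free $E$-module generated by a unit. On this module $\tau$ acts $\sigma$-semilinearly, so by Hilbert's Theorem 90 it fixes a generator $s$. Put $\theta=\Int(s)\circ\tau$; for quadratic pairs, give $\theta$ the semi-trace $x\mapsto{\rm Trd}(\ell x)$. The inclusion is then an embedding $(E,\sigma)\to(A,\theta)$. Let $\mathcal I$ be the variety of the $g$ such that $\tau(g)gs=1$ and $\Int(g):(A,\theta)\to(A,\tau)$ is an isomorphism whose restriction to $E$ is oriented.

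In the odd orthogonal case, let $\theta$ be the form ${\rm Tr}_{F/K}(x\sigma(x))\perp\langle b\rangle$, with $b$ chosen so that $\theta$ and $q$ have the same half-discriminant in suitable bases. Let $\mathcal I$ be the variety of isometries $\theta\to q$ of determinant 1.

Let $G$ be the unitary, respectively special orthogonal, group of $\theta$, and let $T\subset G$ be the torus defined by $x\sigma(x)=1$ in $E$. Then $\mathcal I$ is a $G$-torsor; let $\xi\in H^1(K,G)$ be its class. Over $K_s$ the oriented embeddings form a single conjugacy class, with stabilizer $T$, so their variety is $\mathcal I/T$. Hence {\it an oriented embedding exists over an extension $K'$ of $K$ if and only if $\xi_{K'}$ comes from $H^1(K',T)$.} Recall that $H^1(K,T)=F^\times/{\rm N}_{E/F}(E^\times)$.

Let $\partial:H^1(K,G)\to\Br(K)$ be the connecting map for the sequence $1\to\mu_2\to{\rm Spin}(\theta)\to G\to1$ (in flat cohomology) in the orthogonal cases. In the unitary case, let it be the map to $K^\times/{\rm N}_{L/K}(L^\times)\subset\Br(K)$ induced by the reduced norm. We put
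$$c=\partial(\xi).$$

\begin{lemma}\label{delta}
{\rm(i)} Over a non-archimedean completion, $\partial$ is injective. Two elements of $H^1(K,G)$ with the same image under $\partial$ and the same real localizations are equal.

{\rm(ii)} The image of $a\in F^\times$ under $H^1(K,T)\to H^1(K,G)\to\Br(K)$ is $\cores_{F/K}(E/F,a)$. The same holds over the completions.

{\rm(iii)} In the even orthogonal case, $\partial$ is also injective at the real places of $R$, and changing the orientation replaces $c$ by $c+A$.
\end{lemma}

\begin{proof}
(i) The fibers of $\partial$ are covered by the sets $H^1$ of simply connected semisimple groups. These sets are trivial over non-archimedean local fields [BT 87] and over global function fields [H 75]. For number fields the assertion is the injectivity of $H^1(K,G)\to H^1_{\rm ab}(K,G)\times\prod_{v|\infty}H^1(K_v,G)$; see [Bo 98], \S5.

(ii) In the unitary case this is the projection formula, since the reduced norm restricts to ${\rm N}_{E/L}$. The orthogonal case is in [BCM 03] in characteristic $\neq2$, and the following argument is general. Let $T_1$ be the torus $\{(x,z)\in{\rm R}_{E/K}{\bf G}_m\times{\bf G}_m\mid z^2={\rm N}_{E/K}x\}$. It maps onto $T$ by $x/\sigma(x)$, with kernel $\{(u,\zeta{\rm N}_{F/K}u)\}\simeq{\rm R}_{F/K}{\bf G}_m\times\mu_2$. The quotient $T_1/{\rm R}_{F/K}{\bf G}_m$ is the inverse image of $T$ in ${\rm Spin}(\theta)$, because the spin weights are its characters $z^{-1}\prod_{y\in\Phi}y(x)$. So the coboundary of $a$ in $\Br(F)\times H^2(K,\mu_2)$ is $((E/F,a),\partial a)$. This class dies in $H^2(K,T_1)$, and applying the character $z$ gives (ii).

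(iii) Over $K_v$, the torsors of the two orientations are isomorphic if and only if $\tau$ has an improper isometry, that is, if and only if $v\notin R$ ([KMRT 98], (13.38)). It therefore suffices to prove the first assertion. Skew-hermitian forms over the real quaternions are classified by their rank, so $H^1(K_v,G)$ has at most two elements at a real $v\in R$. By (ii), applied to a compact maximal torus, $\partial$ takes two values on it.
\end{proof}

\subsection{The embedding criterion}

For a real place $v$, let $t_v$ be the number of places of $F$ above $v$ which do not split in $E$. The {\it signature conditions} are $s_v\le2t_v+1$ for all real $v\notin R$ in the orthogonal cases, and $s_v\le t_v$ for all real $v\in\Sigma$ in the unitary case. If $E=E'\times E''$ with $E'$ and $E''$ disjoint, put
$$f(E')=|\Ram(c)\cap V(E')|\in\Zt.$$

\begin{theorem}\label{crit}
There is an oriented embedding $(E,\sigma)\to(A,\tau)$ if and only if the following conditions hold:

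{\rm(a)} $E$ splits $A$;

{\rm(b)} the signature conditions are satisfied;

{\rm(c)} $\Ram(c)\subset V(E)$;

{\rm(d)} $f(E')=0$ for every component $E'$ of $E$.

\noindent Conditions {\rm(a)--(c)} hold if and only if there are oriented embeddings over all the $K_v$.
\end{theorem}

\begin{proof}
Condition (a) is necessary, and it is a local condition by the Brauer--Hasse--Noether theorem. Assume it. The group $H^1(K_v,T)$ is a sum of copies of $\Zt$, one for each place of $F$ above $v$ which does not split in $E$. By Lemma \ref{delta} (ii), $\partial$ induces on it the sum of the coordinates. Hence, at a place where $\partial$ is injective, there is an oriented embedding if and only if $v\in V(E)$ or $v\notin\Ram(c)$.

The remaining places are the real ones occurring in (b). There, a form compatible with $E$ is the sum of a hyperbolic form and of $t_v$ definite forms of arbitrary signs. These have dimension 1 in the unitary case and 2 in the orthogonal cases, and there is one more line in the odd orthogonal case. In the even orthogonal case we have $s_v\equiv2t_v\pmod4$ because $\delta(E)=\delta$, and a reflection changes the orientation. So (b) is the local condition at these places, and the last assertion is proved.

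Suppose that $\xi$ comes from $a\in F^\times$. By Lemma \ref{delta} (ii), $c$ is a sum of classes killed by 2, one for each component $E'$, which is ramified only in $V(E')$. This gives (d).

Conversely, assume (a)--(d). Choose $a_v\in H^1(K_v,T)$ mapping to $\xi_v$, with $a_v=0$ for almost all $v$. Let $p_i\in\Zt$ be the sum of the coordinates of the $a_v$ at all the places of $F_i$. By (d), the $p_i$ add up to zero on each connected component of the graph. If $i$ and $j$ are joined by an edge, then $V(E_i)\cap V(E_j)$ contains a finite place $v$, by Chebotarev's theorem. Changing one coordinate of $a_v$ in $F_i$ and one in $F_j$ changes $p_i$ and $p_j$, but not the image of $a_v$ in $H^1(K_v,G)$. We may thus arrange that all the $p_i$ vanish. By class field theory for the extensions $E_i/F_i$, the family $(a_v)$ then comes from some $a\in F^\times$. The image of $a$ in $H^1(K,G)$ is $\xi$, by Lemma \ref{delta} (i).
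\end{proof}

In characteristic $\ne2$, the family $(a_v)$ gives a local embedding datum in the sense of [BLP 18], and $f(E')$ is the sum of the $p_i$ over the factors of $E'$. So $f$ is the Brauer--Manin map of [BLP 18], 5.4. Lemma \ref{delta} (iii) now removes the orientation.

\begin{corollary}\label{unor}
In the even orthogonal case, $(E,\sigma)$ embeds in $(A,\tau)$ if and only if $\delta(E)=\delta$, conditions {\rm(a)} and {\rm(b)} hold, and one of the classes $c$, $c+A$ satisfies {\rm(c)} and {\rm(d)}.

In particular, suppose that oriented embeddings exist over all the $K_v$. Then an embedding exists over $K$ if and only if either $f=0$, or $R\subset V(E)$ and $f(E')=|R\cap V(E')|$ for every component $E'$.
\end{corollary}

For symplectic involutions the Hasse principle always holds. In characteristic $\ne2$ this is [PR 10], Theorem 5.1. In characteristic 2 the construction of 3.1 applies with $G$ simply connected, and $\xi$ is trivial by [H 75].

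\subsection{Formulas for $f$}

Twisting by $\xi$ adds $c$ to the class of the Tits algebra of a spin or half-spin representation, since $\mu_2$ acts faithfully on it by scalars. Thus, over any completion where the center of $C(A,\tau)$ is split, {\it corresponding simple components of $C(A,\tau)$ and $C(A,\theta)$ differ by $c$.} In the unitary case with $n$ even, we have $D(A,\tau)=D(A,\theta)+c$ ([KMRT 98], (10.36)). The involution $\theta$ is hyperbolic on every factor of $E$ which is split at $v$. In particular,
\begin{equation}\label{cz}
\text{if $v\in\Sigma$ and $v\notin V(E)$, then $v\in\Ram(c)$ if and only if $v\in Z$.}
\end{equation}

Let $E=E'\times E''$ with $E'$ and $E''$ disjoint, and let $m>0$ be the rank of $E'$. If $e$ is the unit of $E'$, let $\theta'$ be the restriction of $\theta$ to $A'=eAe$.

\medskip
In the orthogonal cases, assume that $4\mid m$ and $\delta(E')=1$. Call one of the two classes of half-systems of $E'$ {\it positive} and the other {\it negative}.

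Let $v\in V(E')$, and choose a $\Gamma_v$-stable half-system $\Phi''$ of $E''$. If $n$ is even, then $\Phi''$ and the positive class determine a $\Gamma_v$-stable class for $E$, and hence, through $\nu$, a simple component $C_v$ of $C(A,\tau)\otimes K_v$. If $n$ is odd, put $C_v=C(A,\tau)\otimes K_v$. When $v\notin R$ we have $v\in\Sigma$, and $[C_v]=1$ if and only if $v\in Z$.

Let $v\in R\setminus V(E')$. Since $E'$ splits $A$, all the $\Gamma_v$-orbits in $Y(E')$ have even length, so the $\Gamma_v$-stable half-systems of $E'$ lie in a single class. Let $\rho(E')$ be the number of these places for which this class is negative.

\begin{proposition}\label{fo}
In the orthogonal cases, $f(E')=\sum_{v\in V(E')}[C_v]+\rho(E')$.
\end{proposition}

\begin{proof}
Let $C^+$ and $C^-$ be the simple components of $C(A',\theta')$ given by the two classes. They are killed by 2, and $C^++C^-=A$ in $\Br(K)$ ([KMRT 98], (9.14)).

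Let $v\in V(E')$. In the (half-)spin representation of ${\rm Spin}(\theta)$ corresponding to $C_v$, project onto the weight spaces of the half-systems $\Phi'\cup\Phi''$ with $\Phi'$ positive. This idempotent is defined over $K_v$, and its image is the positive half-spin representation of ${\rm Spin}(\theta')$. Hence the corresponding component of $C(A,\theta)\otimes K_v$ is Brauer equivalent to $C^+\otimes K_v$, and $[c_v]=[C_v]+[C^+\otimes K_v]$.

Let $v\notin V(E')$. A $\Gamma_v$-stable half-system of $E'$ gives an idempotent of rank one in $C^+\otimes K_v$ or $C^-\otimes K_v$, according to its class. So $C^+$ ramifies at $v$ exactly when $v$ is counted by $\rho(E')$. The formula follows, since $|\Ram(C^+)|$ is even.
\end{proof}

In the unitary case, let $d$ be the least common multiple of 2 and the index of $A$. For a multiple $m$ of $d$, let $\beta(m)\in\Zt$ be the number of places $v$ split in $L$ such that $A^{\otimes m/2}$ is non-split at the places of $L$ above $v$. Since $A^{\otimes d/2}$ is killed by 2, we have $\beta(m)=(m/d)\beta(d)$.

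\begin{proposition}\label{fu}
In the unitary case, if $m$ and $n$ are even, then $f(E')=|V(E')\cap Z|+\beta(m)$.
\end{proposition}

\begin{proof}
Put $D'=D(A',\theta')$. At $v\in V(E')$, the hermitian forms giving $\theta$ and $\theta'$ differ by a hyperbolic form, so $c=D(A,\tau)+D'$ over $K_v$. At the other places of $\Sigma$, the involution $\theta'$ is hyperbolic and $D'$ splits. At a place split in $L$, the algebra $D'$ is equivalent to $A^{\otimes m/2}$ ([KMRT 98], \S10.E). It remains to use that $|\Ram(D')|$ is even.
\end{proof}

\section{Orthogonal involutions}

\subsection{The Hasse principle}

\begin{definition}
A {\it cut} of $(A,\tau)$ is a pair $(m,V)$, where $m$ is a positive multiple of 4 and $V\subset\Sigma$ is a finite set of non-complex places, such that:

(i) $s_v\le m+1$ for $v\in V$, and $s_v\le n-m$ for $v\notin V\cup R$;

(ii) $n-m\ge2$; moreover $n-m\ge3$ if $\delta=1$, and $n-m\ge6$ if $n\equiv2\pmod4$ and $R_0\ne\emptyset$.

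\noindent The cut is {\it odd} if $|V\cap Z|$ is odd.
\end{definition}

Only the finitely many $v\in\Sigma$ with $s_v>1$ matter in the choice of $V$.

\begin{theorem}\label{orth}
The Hasse principle fails for $(A,\tau)$ exactly as follows.

\smallskip
{\rm(I)} Suppose that $R=\emptyset$, or $4\mid n$ and $R\subset B$, or $n\equiv2\pmod4$ and $R=B$. It fails if and only if there is an odd cut.

\smallskip
{\rm(II)} Suppose that $n\equiv2\pmod4$, $\delta\ne1$ and $R_0\ne\emptyset$. It fails if and only if there is an odd cut with $8\mid m$.

\smallskip
{\rm(III)} Suppose that $n\equiv2\pmod4$ and $\emptyset\ne R\subsetneq B$. Let $s'$ and $s''$ be the smallest and largest values of $s_v$ on $B\setminus R$. It fails if and only if there is a cut which is odd or satisfies
\begin{equation}\label{star}
s_v+s'+s''\le2(n-m)\quad\text{for all }v\in\Sigma\setminus V.
\end{equation}

{\rm(IV)} In all other cases, it fails if and only if there is a cut.
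\end{theorem}

Case (IV) consists of three subcases:

\smallskip
(IVa) $R_0=\emptyset$ and $R\not\subset B$;

(IVb) $4\mid n$ and $R_0\ne\emptyset$;

(IVc) $n\equiv2\pmod4$, $\delta=1$ and $R\ne\emptyset$.

\smallskip\noindent
The proof occupies the rest of this section.

\subsection{Disjoint algebras}

\begin{lemma}\label{key}
Let $\chi\ne1$ be a character, and let $E'$ be a non-empty product of $\sigma$-stable fields $E_i$ which is disjoint from $Q_\chi$. Then every $F_i$ contains $Q_\chi$, and $\delta(E')=1$. Moreover, there is a character $a$ with the following property: if $\Gamma_v$ stabilizes a positive (respectively negative) half-system of $E'$, then $a_v=1$ (respectively $a_v=\chi_v$). In particular, $V(Q_\chi\otimes Q_a)\subset V(E')$.
\end{lemma}

\begin{proof}
By (\ref{cheb}), every $\gamma$ with $\chi(\gamma)=-1$ stabilizes a half-system of $E'$. These elements generate $\Gamma$, so $\delta(E')=1$. The elements flipping a pair lie in $\ker\chi$, so $Q_\chi\subset F_i$.

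We can therefore write $Y(E')=Y_1\sqcup Y_2$, where $Y_1$ and $Y_2$ are $\sigma$-stable and are exchanged according to $\chi$. Let $D_j$ be the set of the two classes of half-systems of $Y_j$. A half-system of $E'$ determines an element of $D_1\times D_2$. Two elements of this set come from positive half-systems, and two from negative ones. Let $a$ and $a'$ be the characters by which $\Gamma$ permutes the former and the latter.

An element of $\ker\chi$ acts trivially on both $D_j$ or on neither, so $a=a'$ on $\ker\chi$. An element outside $\ker\chi$ fixes some $(d_1,d_2)$, that is, exchanges $d_1$ and $d_2$. It then interchanges the two elements of $D_1\times D_2$ of the opposite sign. Hence $a'=a\chi$, and $a$ has the required property.
\end{proof}

\begin{lemma}\label{three}
Suppose that $M=Q_\chi\otimes Q_a$ is a field, and let $E_i$ be a field with involution disjoint from $M$. Then $\delta(E_i)\in\{1,\chi\}$. Moreover, $E_i\simeq F_i\otimes Q_\chi$, or $F_i$ contains $Q_a$, or $F_i$ contains $Q_{a\chi}$.
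\end{lemma}

\begin{proof}
Let $g\in{\rm Gal}(M/K)$ be the involution of $M$. The elements of $\Gamma$ above $g$ stabilize half-systems of $E_i$, and they generate $\ker\chi$. This proves the first assertion.

The elements flipping a given pair of $E_i$ map onto a coset in ${\rm Gal}(M/K)$ which does not contain $g$. If $\chi=-1$ on this coset, then the character of $E_i/F_i$ is the restriction of $\chi$. Otherwise the coset contains 1. It is then a subgroup, equal to the image of the stabilizer of the pair. As it does not contain $g$, it lies in the kernel of $a$ or of $a\chi$.
\end{proof}

\subsection{Necessity}

Suppose that $(E,\sigma)$ and $\nu$ satisfy conditions (a)--(c) of Theorem \ref{crit}, but not (d). Since $|\Ram(c)|$ is even, $f$ is non-zero on at least two components. By Lemma \ref{principal}, one of these, say $E'$, is not principal. Let $m$ be its rank, write $E=E'\times E''$, and put
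$$V=\{v\in V(E')\setminus R\mid s_v>1\}.$$
We have $4\mid m$, $\delta(E')=1$, and $\delta_v=1$ for all $v\in V(E')$.

At $v\notin R$, a local embedding decomposes the quadratic form along the factors of $E$, and the factors split at $v$ give hyperbolic summands. This proves condition (i) in the definition of a cut. Next, $E''$ contains a component, so it has rank at least 2. If $n-m=2$, then $E''=Q_\delta$ is a field which splits $A$, so $\delta\ne1$ and $R_0=\emptyset$. This proves condition (ii). Thus $(m,V)$ is a cut, which is all that is needed in case (IV).

In the other cases $R\cap V(E')=\emptyset$. In cases (I) and (III) this holds because $\delta_v\ne1$ on $R$, and in case (II) it is shown below. Proposition \ref{fo} then gives
$$|V\cap Z|+\rho(E')\equiv1\pmod2.$$
So the cut is odd whenever $\rho(E')$ is even, for instance if $R=\emptyset$. From now on $R\ne\emptyset$. Every field factor of $E$ then has even degree, so the rank of the split part is divisible by 4.

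\medskip
{\it Case} (II). Some $\sigma$-stable field $E_j$ has degree $\equiv2\pmod4$, and it is not a factor of $E'$. Put $K'=F_j$, which has odd degree, and let $\chi$ be the character of $E_j/K'$. Above each $v\in R$ choose a place $w$ of $K'$ of odd local degree. Then $A$ is non-split at $w$, so $\chi_w\ne1$. Hence $R\subset V(E_j)$, and $R\cap V(E')=\emptyset$. Taking $v\in R_0$, we also see that $\delta\ne1,\chi$ over $K'$.

By Lemma \ref{key}, $F_i$ contains $Q_\delta$ for each factor $E_i$ of $E'$. At $v\in R_0$, the algebra $E_i$ is split and splits $A$, so all the local degrees of $F_i$ are even. Since $\delta_v=1$, the degree $[F_i:Q_\delta]$ is even. Therefore $8\mid m$.

Now apply Lemma \ref{key} over $K'$ to $\chi$ and to the product of the $\sigma$-stable field factors of $E'\otimes K'$, if there are any. The resulting algebra $Q_\chi\otimes Q_a$ is disjoint from $Q_\delta$, so by Lemma \ref{three} it is not a field. Thus $a\in\{1,\chi\}$, and the stable half-systems of this product have the same sign at all the places $w$ chosen above. Complete them by a fixed $K'$-rational half-system of the split part. We obtain $\Gamma_w$-stable half-systems of $E'$ whose sign does not depend on $w$. As $A$ is non-split at $w$, all the $\Gamma_w$-stable half-systems have this sign, and in particular the $\Gamma_v$-stable ones. So $\rho(E')$ is $0$ or $|R|$, and it is even.

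\medskip
{\it Cases} (I) {\it and} (III). Here $\emptyset\ne R\subset B$, so ${\rm char}\,K\ne2$ and $\delta\ne1$. Let $a$ be given by Lemma \ref{key} with $\chi=\delta$. We have $a_v\in\{1,\delta_v\}$ whenever $\delta_v\ne1$. Therefore the ramification set of $(a,\delta)$ is
$$U=\{v\in B\mid a_v=\delta_v\},$$
and $\rho(E')=|U\cap R|$. This is even if $R=B$, or if $U$ is $\emptyset$ or $B$. We may thus assume that $a\ne1,\delta$. Lemma \ref{three} then applies to all the $\sigma$-stable field factors $E_i$ of $E''$.

Suppose that $4\mid n$. The degrees $[F_i:K]$ of these factors have even sum, while $\prod\delta(E_i)=\delta$. So $\delta(E_i)\ne\delta^{[F_i:K]}$ for some $i$. By Lemma \ref{three}, this $F_i$ contains $Q_b$ with $b=a$ or $a\delta$, and $\delta(E_i)=\delta$. Hence $\delta$ is a norm from $Q_b$, and $(b,\delta)$ is split. It follows that $U$ is $\emptyset$ or $B$. This completes case (I).

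In case (III) it remains to prove (\ref{star}) when $|U\cap R|$ is odd. For $v\in\Sigma\setminus V$ we have $s_v\le n-m-2$, by the congruences modulo 4. So (\ref{star}) is clear if $s'=2$, and we may assume that all the places of $B\setminus R$ are real. The sets $U$ and $B\setminus R$ have even cardinality, and their intersection has odd cardinality. We can therefore choose $v',v''\in B\setminus R$ with $v'\in U$, $v''\notin U$ and $s_{v'}+s_{v''}\ge s'+s''$.

Let $v\in\Sigma\setminus V$. We may assume that $s_v>0$, so that $E'$ is split at $v$, $v'$ and $v''$. In the three alternatives of Lemma \ref{three}, the factor $E_i$ is split at $v$, at $v'$, and at $v''$ respectively. Each of $s_v$, $s_{v'}$, $s_{v''}$ is at most the total rank of the factors not split at that place. Hence $s_v+s_{v'}+s_{v''}\le2(n-m)$, which proves (\ref{star}).

\subsection{A construction}

Let $(m,V)$ be a cut, with $8\mid m$ in case (II). Let $S$ be a finite set of places containing $V$, $R$, the infinite places, the places where $\delta$ ramifies, and the $v\in\Sigma$ with $s_v>1$. Put $R_*=R_0$ if $n\equiv2\pmod4$, and $R_*=\emptyset$ otherwise; the places of $R_*$ are finite. Choose a character $\chi\ne1$ as follows.

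\smallskip
$\bullet$ If $n$ is odd, $\chi_v=1$ on $V$, and $\chi_v\ne1$ at the other non-complex places of $S$.

$\bullet$ If $n$ is even, $\chi_v=\delta_v$ on $S\setminus R_*$, and $\chi_v$ is unramified and non-trivial on $R_*$. When $\delta\ne1$ and $R_*=\emptyset$, take $\chi=\delta$.

\smallskip
Let $N$ be the field cut out by $\chi$ and $\delta$. It has degree 4 in case (II), and equals $Q_\chi$ otherwise. Let $U\subset S$ be a set of places with $\chi_v\ne1$, such that $|U\cap B(\chi)|$ is even; take $U=\emptyset$ in case (II). By Lemma \ref{char} (ii) there is a character $a$ such that

\smallskip
$\bullet$ $a_v\ne1$ on $V\cup(R_0\setminus R_*)$, and $a_v=\chi_v$ on $U$;

$\bullet$ $a_v=1$ at the other places which lie in $S$ or ramify in $N$;

$\bullet$ $a$ is unramified at the remaining places not totally split in $N$.

\smallskip\noindent
Let $W$ be the set of places $v$ which are totally split in $N$ and satisfy $a_v\ne1$. Then
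$$V(N\otimes Q_a)=W,\qquad W\cap S=V\cup(R_0\setminus R_*).$$

\begin{lemma}\label{quartic}
Let $\eta$ be a character of ${\rm Gal}(N/K)$, and assume that $\eta=1$ or $U\cap B(\chi)=\emptyset$. There is a quadratic \'etale $Q_a$-algebra $P_\eta$ such that:

{\rm(i)} $\delta(P_\eta)=\eta$ and $V(P_\eta)\cap W=\emptyset$;

{\rm(ii)} if $v\in S$ is not complex and $a_v=1$, then both places of $Q_a$ above $v$ are non-split in $P_\eta$, unless $v$ is real and $\eta_v\ne1$, in which case exactly one is.

\noindent One can take $P_1=Q_a\otimes Q_\lambda$, with $\lambda_v\ne1$ at all non-complex $v\in S\setminus W$.
\end{lemma}

\begin{proof}
With coefficients in $\Zt$, there is an exact sequence
$$H^1(K)\xrightarrow{\res}H^1(Q_a)\xrightarrow{\cores}H^1(K)\xrightarrow{\cup\, a}H^2(K),$$
and likewise over each $K_v$. We have $\eta\cup a=0$: in characteristic 2 the last group vanishes, and otherwise $(\eta,a)$ is split at every place by the choice of $a$. So $\eta=\cores\psi$ for some $\psi$, and we take $\psi=1$ if $\eta=1$. The algebra $P_\eta$ will be defined by $\psi\cdot\res\lambda$ for a suitable $\lambda$.

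Let $S_1$ be the union of $S$ and of the places at or above which $a$ or $\psi$ ramifies. For $v\in S_1\cap W$ we have $\eta_v=1$, so we can choose $\lambda_v$ with $\res\lambda_v=\psi_v$. For $v$ as in (ii), $\psi_v\cdot\res\lambda_v$ can be any pair $(x,x\eta_v)$ of characters of $\Gamma_v$. A non-archimedean local field has at least four characters, so we can choose $\lambda_v$ to satisfy (ii). At the other non-complex places of $S$, choose any $\lambda_v\ne1$.

By Lemma \ref{char} (i), there is a character $\lambda$ with these restrictions which is unramified on $W\setminus S_1$. At a place of $W\setminus S_1$, the character $\psi\cdot\res\lambda$ is an unramified character of the unramified quadratic extension, with trivial corestriction. Hence it is trivial.
\end{proof}

Assume that $U\cap B(\chi)=\emptyset$, so that $U$ contains no real place. Let $E'$ be the power of $N\otimes Q_a$ of rank $m$, and put
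$$E''=\begin{cases}
Q_\chi^{\,j}&\text{if $n$ is odd,}\\
P_\delta\times P_1^{\,j}&\text{if }4\mid n,\\
Q_\delta\times P_1^{\,j}&\text{if $n\equiv2\ ({\rm mod}\ 4)$ and }R_0=\emptyset,\\
Q_\chi\times P_{\chi\delta}\times P_1^{\,j}&\text{if $n\equiv2\ ({\rm mod}\ 4)$ and }R_0\ne\emptyset.
\end{cases}$$
Here $j\ge0$ is chosen so that $E=E'\times E''$ has the required rank. The algebras $E'$ and $E''$ are disjoint, $\delta(E')=1$, and $\delta(E)=\delta$ if $n$ is even.

\begin{proposition}\label{constr}
For every orientation, $E$ satisfies conditions {\rm(a)--(c)} of Theorem \ref{crit}, and
$$f(E')=|V\cap Z|+\frac m4\,|U\cap R|+\sum_{v\in R_0\setminus R_*}[C_v].$$
\end{proposition}

\begin{proof}
(a) Let $v\in R$. We check that all the local degrees of $E$ are even. For $E'$ this holds because $\chi_v\ne1$ or $a_v\ne1$. The quadratic factors of $E''$ are fields at $v$. For the factors $P_\eta$ it is clear if $a_v\neq1$, and it follows from Lemma \ref{quartic} (ii) if $a_v=1$. The exception in that lemma does not occur: if $v\in R$ is real and $a_v=1$, then $n\equiv2\pmod4$ and $\chi_v=\delta_v$.

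(b) At a real $v\in V$ we have $2t_v=m$. At a real $v\notin V\cup R$ we have $a_v=1$. Then $2t_v+1=n-m$ if $n$ is odd. If $n$ is even, then $2t_v\ge n-m-2\ge s_v-2$, and this suffices since $s_v\equiv2t_v\pmod4$.

(c) The set $V(E)$ contains $V$, $R_0$ and all $v$ with $\delta_v\ne1$. By (\ref{cz}), it suffices to show that it contains every $v\in Z\setminus V$. This is clear if $n$ is odd. If $n$ is even, then $n-m\ge s_v\ge4$, so $E''$ has a factor $P_\eta$, and this factor is not split at $v$.

Finally, take as positive the class of the half-systems which are of the form ${\rm Hom}_K(N,K_s)\times\{y\}$ in each factor of $E'$. These are stable at the places where $a_v=1$. At $v\in U$, a stable half-system differs from them at one pair in each of the $m/4$ factors. So $\rho(E')\equiv\frac m4|U\cap R|\pmod 2$, and we conclude by Proposition \ref{fo}.
\end{proof}

\subsection{Sufficiency}

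In each case we exhibit an algebra $E=E'\times E''$, with $E'$ and $E''$ disjoint, which satisfies (a)--(c) and has $f(E')=1$. By Theorem \ref{crit}, the Hasse principle then fails. Outside case (IVb) we have $R_0=R_*$, so if the cut is odd we apply Proposition \ref{constr} with $U=\emptyset$. This settles cases (I) and (II).

\medskip
{\it Case} (IVb). Take $U=\emptyset$, and fix $v_1\in R_0$. By Lemma \ref{char} (i) there is a character $\mu$ with $\mu_{v_1}=a_{v_1}$, which is trivial at the other places that lie in $S$ or ramify in $Q_a$, and is unramified on the rest of $W$. Twist $P_\delta$ by $\mu$: on $Y(P_\delta)$, compose the action of $\gamma$ with $\sigma$ whenever $\mu(\gamma)=-1$.

The new algebra still has the properties of Lemma \ref{quartic}. The action of $\Gamma$ on classes of half-systems is unchanged, so we may keep the orientation. At the places of $R_0$ other than $v_1$ nothing has changed. The group $\Gamma_{v_1}$ exchanges the two pairs of $P_\delta$, and the twist replaces a stable half-system $\{y,y'\}$ by $\{y,\sigma y'\}$. Hence $C_{v_1}$ is replaced by the other simple component of $C(A,\tau)\otimes K_{v_1}$, which differs from it by $A$. So $f(E')$ changes, and it equals 1 for one of the two algebras.

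\medskip
{\it Case} (IVc), {\it and case} (IVa) {\it with} $n-m\ge4$. We have $s_v\le n-4$ for all $v\notin R$, so $(4,\emptyset)$ is also a cut. There is a place $v_1\in R\setminus B(\chi)$. For this cut and $U=\{v_1\}$, Proposition \ref{constr} gives $f(E')=1$.

\medskip
{\it Case} (IVa) {\it with} $n-m=2$, {\it and case} (III) {\it with} (\ref{star}). Here $n\equiv2\pmod4$ and $\chi=\delta$. In case (IVa), take $U=\{v_1\}$ with $v_1\in R\setminus B$. In case (III), take $U=\{v_1,v_2\}$ with $v_1\in R$, $v_2\in B\setminus R$ and $s_{v_2}=s'$. Let $s$ be the largest value of $s_v$ on $\Sigma\setminus V$.

Suppose first that $s\le m$, as happens when $n-m=2$. Add to $V$ all the $v\in\Sigma$ with $s_v>0$. We obtain a cut, and we may assume that it is not odd. Let $a$ and $a_0$ be the characters of 4.4 attached to this cut and to the sets $U$ and $\emptyset$ respectively. Put
$$E'=(Q_\delta\otimes Q_a)\times(Q_\delta\otimes Q_{a_0})^{m/4-1},\qquad E''=Q_\delta^{(n-m)/2}.$$
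These algebras are disjoint and split $A$, and $\delta(E)=\delta$. We have $2t_v=m$ at the real places of $V$, and $2t_v=n-m$ at the real places with $\delta_v\ne1$. Moreover $Z\cup R\subset V(E)$. So (a)--(c) hold, and as before $f(E')=|U\cap R|=1$.

Suppose next that $s>m$. Then $s$ is the largest value of $s_v$ on all of $\Sigma$, and $(4,\emptyset)$ is a cut satisfying (\ref{star}). Construct $a$ and $\lambda$ for this cut. The integers $s$, $n-6-s$, $n-4-s'$ and $n-4-s''$ are non-negative multiples of 4. By (\ref{star}) we can write $s=4y+4z$ with $0\le 4y\le n-4-s'$ and $0\le 4z\le n-4-s''$. Put
$$E'=Q_\delta\otimes Q_a,\qquad E''=Q_\delta^{(n-4-s)/2}\times(Q_a\otimes Q_\lambda)^y\times(Q_{a\delta}\otimes Q_\lambda)^z.$$
These algebras are disjoint, since $\delta_v=1$ on $W$. They split $A$, and $\delta(E)=\delta$. At a real place $v\notin R$, the number $2t_v$ is $s$ if $v\in\Sigma$, is $n-4-4y\ge s'$ if $v=v_2$, and is $n-4-4z\ge s''$ otherwise. Moreover $Z\cup R\subset V(E)$. So (a)--(c) hold, and $f(E')=|U\cap R|=1$.

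Theorem \ref{orth} is proved. \qed

\section{Unitary involutions}

\subsection{The Hasse principle}

Recall that $d$ and $\beta$ were defined in 3.3.

\begin{definition}
Let $n$ be even. A {\it cut} of $(A,\tau)$ is a pair $(m,V)$, where $m$ is a multiple of $d$ with $0<m<n$ and $V\subset\Sigma$ is finite, such that:

(i) $s_v\le m$ for $v\in V$, and $s_v\le n-m$ for $v\in\Sigma\setminus V$;

(ii) if $m\equiv n-m\equiv2\pmod4$, then $|V\cap B|$ is even.

\noindent The cut is {\it odd} if $|V\cap Z|+\beta(m)$ is odd.
\end{definition}

\begin{theorem}\label{unit}
The Hasse principle fails for a unitary involution if and only if $n$ is even and there is an odd cut.
\end{theorem}

\subsection{Necessity}

Suppose that $E$ satisfies (a)--(c) of Theorem \ref{crit}, and has a component $E'$, of rank $m$, with $f(E')=1$. Then $E$ has another component, so all the fields $E_i$ have even rank by Theorem \ref{kraft}. Hence $n$ is even and $d\mid m$. Let $V$ be the set of $v\in V(E')$ such that $v\in B$ or $s_v>0$. Condition (i) follows from the local embeddings as in 4.3, and $|V\cap Z|+\beta(m)$ is odd by Proposition \ref{fu}. It remains to deal with the case where $m\equiv n-m\equiv2\pmod4$ and ${\rm char}\,K\ne2$.

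Suppose that the split part of $E$ has rank $m_0\equiv2\pmod4$. The index of $A$ divides $m_0/2$, so $\beta(m_0)=0$. The split part is hyperbolic at all places. Hence $(m+m_0,V)$ is an odd cut.

Otherwise there are fields $E_i$ in $E'$ and $E_j$ outside $E'$, both of rank $\equiv2\pmod4$. Let $K'/K$ be the extension of odd degree corresponding to $\Pi$. By Lemma \ref{sylow}, over $K'$ these two algebras have field factors $Q_a\otimes Q_\delta$ and $Q_b\otimes Q_\delta$, which are disjoint. So at each place $w$ of $K'$ with $\delta_w\ne1$, we have $a_w=\delta_w$ or $b_w=\delta_w$. By Chebotarev's theorem, $\delta$ is trivial on $\ker a\cap\ker b$. Since $\delta\ne1,a,b$, we get $\delta=ab$.

At such a place $w$, the pair $(a_w,b_w)$ is therefore $(1,\delta_w)$ or $(\delta_w,1)$. In the first case $w$ lies above $V(E_i)$, and in the second above $V(E_j)$. Hence $(b,\delta)$ ramifies exactly at the places above $V(E')$ where $(\delta,\delta)$ ramifies. These are the places of odd local degree above $V\cap B$. There is an odd number of them above each $v\in V\cap B$, so $|V\cap B|$ is even.

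\subsection{Sufficiency}

Let $(m,V)$ be an odd cut. Let $S$ be a finite set containing $V$, $Z$, the infinite places, the places ramified in $L$, and those above which $A$ is non-split. Choose a character $a$ with $a_v=1$ on $V$, with $a_v=\delta_v$ on $(S\cap\Sigma)\setminus V$, and with $a_v\ne1$ at the non-complex places of $S\setminus\Sigma$. Let $S_1$ be the finite set of $v\in\Sigma$ such that $a_v\ne1,\delta_v$. If $m\equiv n-m\equiv2\pmod4$, then $|B\setminus V|$ is even, and by Lemma \ref{char} (ii) with $N=L$ we can arrange that $S_1=\emptyset$.

By weak approximation and Krasner's lemma, there are \'etale algebras $F'$ of rank $m/2$ over $Q_a$, and $F''$ of rank $(n-m)/2$ over $Q_{a\delta}$, with the following completions.

\smallskip
$\bullet$ Above $S\cap\Sigma$, they are totally split over $Q_a$ and $Q_{a\delta}$ respectively.

$\bullet$ At each finite $v\in S\setminus\Sigma$, they are fields.

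$\bullet$ At each $v\in S_1$, one of them is an algebra over $L\otimes K_v$. This is possible because $m/2$ or $(n-m)/2$ is even when $S_1\ne\emptyset$.

\smallskip
Put $E'=F'\otimes L$, $E''=F''\otimes L$ and $E=E'\times E''$. The index of $A$ divides $m$ and $n-m$, so $E$ splits $A$. At $v\in\Sigma$, the algebra $E'$ is split if $a_v=\delta_v$, the algebra $E''$ is split if $a_v=1$, and one of them is split if $v\in S_1$. So they are disjoint. We have $V(E')\cap S=V$ and $V(E'')\cap S=(S\cap\Sigma)\setminus V$, and $t_v$ equals $m$, respectively $n-m$, at the real places of these sets. Thus (b) holds. Condition (c) follows from (\ref{cz}), since $\Ram(c)\subset\Sigma$ and $Z\subset V(E)$. Finally $f(E')=1$ by Proposition \ref{fu}.

Theorem \ref{unit} is proved. \qed

\section{Applications and examples}

\subsection{Special cases}

\begin{corollary}
Suppose that $K$ has no real place.

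{\rm(i)} The Hasse principle holds for an orthogonal involution of degree $n\ge7$ if and only if we are in case {\rm(I)} or {\rm(II)} with $Z=\emptyset$, or in case {\rm(II)} with $n=10$. In particular, it holds for a quadratic form of dimension $\ge7$ if and only if its special orthogonal group is quasi-split.

{\rm(ii)} It holds for a unitary involution exactly in the following cases:

$\bullet$ $n$ is odd, or $n=d$;

$\bullet$ $\beta(d)=0$ and $Z=\emptyset$;

$\bullet$ $\beta(d)=0$, $Z=B$, $n=2d$ and $d\equiv2\pmod4$.
\end{corollary}

\begin{proof}
(i) We have $s_v\le4$ for all $v\notin R$. Outside case (II), every pair $(4,V)$ is a cut. In case (II), every pair $(8,V)$ is a cut if $n\ge14$, and there is no cut with $8\mid m$ if $n=10$. In case (III), condition (\ref{star}) holds since $s'=s''=2$. For a quadratic form, $Z=\emptyset$ means that the group is quasi-split at all places, that is, quasi-split.

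(ii) Condition (i) on cuts is automatic. Let $n$ be even and at least $2d$. If $\beta(d)=1$, then $(d,\emptyset)$ is an odd cut. Suppose that $\beta(d)=0$. If $Z=\emptyset$, no cut is odd, so let $v\in Z$. Unless $n=2d$ and $d\equiv2\pmod4$, there is an odd cut $(m,\{v\})$ with $4\mid m$. In the excluded case we need a set $V$ with $|V\cap Z|$ odd and $|V\cap B|$ even, and one exists if and only if $Z\ne B$.
\end{proof}

\begin{example}
Let $q$ be a quadratic form of odd dimension $n$ over $\bf Q$, with real Witt index $r$. The Hasse principle fails if and only if $n\ge7$, the algebra $C_0(q)$ is non-split, and either $r\ge2$, or $r=1$ and $n\equiv3\pmod4$. Indeed, the conditions on $n$ and $r$ express the existence of a cut. If $Z\neq\emptyset$, then $Z$ contains a finite place, which can be added to $V$ or removed from it.
\end{example}

\begin{example}
For the hermitian form $\langle1,1,1,-1\rangle$ over any $L/K$ we have $Z=B$ and $\beta=0$, and every cut has $m=2$. So the Hasse principle holds, although the group is not quasi-split when $B\ne\emptyset$. For $\langle1,1,1,-3\rangle$ over ${\bf Q}(i)$ we have $Z=\{3,\infty\}$ and $B=\{2,\infty\}$. Then $(2,\{3\})$ is an odd cut, and the principle fails.

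For the skew-hermitian form $\langle i,\dots,i\rangle$ of odd rank over $(-1,-1)_{\bf Q}$ we have $\delta=-1$, $R=B=\{2,\infty\}$ and $Z=\emptyset$. The principle holds by case (I) of Theorem \ref{orth}.
\end{example}

\subsection{Unoriented embeddings}

\begin{example}\label{exor}
Let $K={\bf Q}$, $E'=Q_{13}\otimes Q_{17}$ and $E''=Q_{17}\otimes Q_{13}$. All the decomposition groups of ${\bf Q}(\sqrt{13},\sqrt{17})$ are cyclic, so $E'$ and $E''$ are disjoint. We have $3\in V(E')$ and $2\in V(E'')$. Let $H$ be the quaternion algebra ramified at 2 and 3, and let $A=M_4(H)$. Then $E=E'\times E''$ splits $A$.

Take $\tau=\theta$, so that an embedding exists over $\bf Q$. For its orientation we have $c=0$, and for the opposite one $c=A$. For the latter orientation, there are thus oriented embeddings over all the completions, and $f(E')=1$. So the second alternative of Corollary \ref{unor} does occur.
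\end{example}

One can also ask for which even orthogonal $(A,\tau)$ the Hasse principle holds when orientations are ignored, both locally and globally.

Suppose that $R_0=\emptyset$ or $n\equiv2\pmod4$, and that $E$ splits $A$ and has discriminant $\delta$. If $R\neq\emptyset$, then $R\subset V(E')$ for the principal component $E'$ (see the beginning of case (II) in 4.3). So the classes $c$ and $c+A$ give the same conditions, both at each place and globally, and the answer is again Theorem \ref{orth}.

Suppose that $4\mid n$ and that $R_0$ contains two places $v_1\ne v_2$. Then the unoriented principle always fails. To see this, run the construction of 4.4 with $m=0$ and $V=U=\emptyset$. As in Proposition \ref{constr}, the algebra $E=E''$ splits $A$ and embeds locally outside $R_0$. At $v\in R_0$ it is split, and it embeds with exactly one orientation, the one for which the stable half-systems correspond to the split component of $C(A,\tau)\otimes K_v$. The twist used in case (IVb) changes this orientation at $v_1$ and not at $v_2$. For one of the two algebras, no orientation therefore suits both places.

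When $4\mid n$ and $|R_0|=1$, Corollary \ref{unor} decides the question for each given $(E,\sigma)$, but we have not classified the $(A,\tau)$ which satisfy the unoriented principle.

\bigskip\bigskip
{\bf Bibliography}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{6pt}

[Ba 75] H.-J. Bartels, Invarianten hermitescher Formen \"uber Schiefk\"orpern, {\it Math. Ann.} {\bf 215} (1975), 269--288.

[BLP 18] E. Bayer-Fluckiger, T-Y. Lee and R. Parimala, Embeddings of maximal tori in classical groups and explicit Brauer--Manin obstruction, {\it J. Eur. Math. Soc.} {\bf 20} (2018), 137--163; arXiv:1410.5067.

[BLP 21] E. Bayer-Fluckiger, T-Y. Lee and R. Parimala, Embeddings of maximal tori in classical groups, odd degree descent and Hasse principles, arXiv:2109.12532.

[Bo 98] M. Borovoi, Abelian Galois cohomology of reductive groups, {\it Mem. Amer. Math. Soc.} {\bf 132} (1998), no. 626.

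[BT 87] F. Bruhat and J. Tits, Groupes alg\'ebriques sur un corps local. Chapitre III, {\it J. Fac. Sci. Univ. Tokyo} {\bf 34} (1987), 671--698.

[BCM 03] R. Brusamarello, P. Chuard-Koulmann and J. Morales, Orthogonal groups containing a given maximal torus, {\it J. Algebra} {\bf 266} (2003), 87--101.

[GL 23] P. Gille and T-Y. Lee, Oriented embedding functors of tori as homogeneous spaces, arXiv:2307.16475.

[H 75] G. Harder, \"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III, {\it J. reine angew. Math.} {\bf 274/275} (1975), 125--138.

[KMRT 98] M. Knus, A. Merkurjev, M. Rost and J-P. Tignol, {\it The Book of Involutions}, AMS Colloquium Publications {\bf 44}, 1998.

[Lee 14] T-Y. Lee, Embedding functors and their arithmetic properties, {\it Comment. Math. Helv.} {\bf 89} (2014), 671--717.

[PR 10] G. Prasad and A.S. Rapinchuk, Local--global principles for embedding of fields with involution into simple algebras with involution, {\it Comment. Math. Helv.} {\bf 85} (2010), 583--645.
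\endgroup

\end{document}
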